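\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd,enumitem,hyperref}
\usetikzlibrary{decorations.pathmorphing}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{observation}[thm]{Observation}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}
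\newcommand{\xF}{\mathbb{F}}
\newcommand{\Fbrs}{\mathsf{Fbrs}}\newcommand{\WSF}{\mathsf{WSF}}
\newcommand{\Fun}{\mathsf{Fun}}\newcommand{\Map}{\mathsf{Map}}
\newcommand{\CatI}{\mathsf{Cat}_\infty}\newcommand{\Env}{\mathsf{Env}}
\newcommand{\For}{\mathsf{For}}\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Mod}{\mathsf{Mod}}\newcommand{\Span}{\mathsf{Span}}
\newcommand{\el}{\mathrm{el}}\newcommand{\act}{\mathrm{act}}
\newcommand{\xint}{\mathrm{int}}\newcommand{\li}{\mathrm{li}}
\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\actto}{\rightsquigarrow}\newcommand{\intto}{\rightarrowtail}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ar}{Ar}

\title{Morita Theory for Fibrous Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when pullback along a morphism of sound algebraic patterns is an equivalence on fibrous patterns. The morphism must be strong Segal and must induce equivalences, up to retracts of a specified kind, on elementary objects and on active morphisms with elementary target. This turns the comparison theorem of Barkan, Haugseng and Steinebrunner into a necessary and sufficient criterion. Their extendability hypothesis is superfluous, and soundness can be dropped for slim patterns but not in general. For weak Segal fibrations our conditions are sufficient over all patterns. They are necessary under a hypothesis weaker than soundness, which cannot be omitted.
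\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One kind of higher-algebraic structure can often be indexed by several different $\infty$-categories. For instance, $\infty$-operads can be defined over pointed finite sets or over spans of finite sets, and planar $\infty$-operads over $\Delta^{\op}$ or over the associative operad. The \emph{algebraic patterns} of Chu and Haugseng \cite{CH1} give a setting in which to ask when two such definitions agree. A pattern is an $\infty$-category $\cO$ with an inert--active factorization system and a full subcategory $\cO^{\el}\subseteq\cO^{\xint}$ of elementary objects. There are two notions of operad over it, the \emph{fibrous patterns} of \cite{BHS} and the \emph{weak Segal fibrations} of \cite{CH1}. They form $\infty$-categories $\Fbrs(\cO)\subseteq\WSF(\cO)$, which coincide when $\cO$ is \emph{sound}. We recall the definitions in \S\ref{sec:conv}.

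Barkan, Haugseng and Steinebrunner \cite[Theorem A]{BHS} proved that pullback along a morphism of patterns $f\colon\cO\to\cP$ is an equivalence $\Fbrs(\cP)\to\Fbrs(\cO)$ under five hypotheses:
\begin{enumerate}[label=(\roman*)]
\item $f$ is \emph{strong Segal}, i.e.\ all the functors $\cO^{\el}_{X/}\to\cP^{\el}_{fX/}$ are coinitial;
\item $\cP$ is sound;
\item $\cP$ is \emph{extendable}, i.e.\ $\cP^{\act}_{/Y}\simeq\lim_{E\in\cP^{\el}_{Y/}}\cP^{\act}_{/E}$ for all $Y$;
\item $f^{\el}\colon\cO^{\el}\to\cP^{\el}$ is an equivalence;
\item $(\cO^{\act}_{/X})^{\simeq}\to(\cP^{\act}_{/fX})^{\simeq}$ is an equivalence for all $X$.
\end{enumerate}
The aim of this paper is to replace this list by a condition that is also necessary.

\subsubsection*{Cauchy equivalences}
A functor is a \emph{Cauchy equivalence} if it is fully faithful and every object of its target is a retract of an object in its image. We call an active morphism $u\colon X\actto Y$ \emph{locally invertible} if $\alpha u$ is inert for every inert $\alpha\colon Y\intto E$ with $E$ elementary.

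\begin{defn*}
A morphism $f\colon\cO\to\cP$ is a \emph{Cauchy equivalence of patterns} if:
\begin{enumerate}[label=(C\arabic*)]
\item $f$ is strong Segal.
\item $f^{\el}\colon\cO^{\el}\to\cP^{\el}$ is a Cauchy equivalence.
\item For every $E\in\cO^{\el}$ the functor $\cO^{\act}_{/E}\to\cP^{\act}_{/fE}$ is fully faithful, and every object $X$ of $\cP^{\act}_{/fE}$ admits a retraction $X\to fY\to X$ in $\cP^{\act}_{/fE}$, with $Y\in\cO^{\act}_{/E}$, in which both maps are locally invertible.
\end{enumerate}
\end{defn*}

Our main result is the following.

\begin{thmA}\label{thm:A}
Let $f\colon\cO\to\cP$ be a morphism of sound algebraic patterns. Then pullback along $f$ restricts to an equivalence $\Fbrs(\cP)\to\Fbrs(\cO)$ if and only if $f$ is a Cauchy equivalence of patterns.
\end{thmA}

Conditions (i), (iv) and (v) imply (C1)--(C3). The converse fails, because retracts of both kinds do occur (Example~\ref{ex:retracts}). For the most familiar patterns they disappear, and we obtain a converse to the theorem of \cite{BHS}. Following \cite{CH1}, an object is \emph{necessary} if it has an active morphism to an elementary object, and a pattern is \emph{slim} if all of its objects are necessary.

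\begin{corA}\label{cor:B}
Let $f\colon\cO\to\cP$ be a morphism of sound patterns, where $\cP$ is extendable and $\cO^{\el}$ is idempotent complete. Then pullback restricts to an equivalence $\Fbrs(\cP)\to\Fbrs(\cO)$ if and only if \textup{(i)} and \textup{(iv)} hold and \textup{(v)} holds for every necessary $X$.
\end{corA}

For example, if $n\geq2$ then no morphism from $\Delta^{n,\op,\flat}$ to an $\infty$-operad induces an equivalence on fibrous patterns, although the Segal objects of $\Delta^{n,\op,\flat}$ are the $\mathbb{E}_n$-algebras (Example~\ref{ex:negative}).

\subsubsection*{Beyond sound patterns}
Both directions of Theorem~\ref{thm:A} follow from more general statements. The first shows that (iii) is never needed and explains the role of (ii).

\begin{thmA}\label{thm:C}
Let $f\colon\cO\to\cP$ be a Cauchy equivalence between arbitrary patterns.
\begin{enumerate}
\item Pullback is an equivalence $\WSF(\cP)\to\WSF(\cO)$. It restricts to a fully faithful functor $f^*\colon\Fbrs(\cP)\to\Fbrs(\cO)$.
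\item The latter functor is an equivalence if $\cP$ is sound or slim.
\item If $\cO$ is sound, then it is an equivalence if and only if $\cP$ is sound.
\end{enumerate}
\end{thmA}

Soundness asks that certain $\infty$-categories be weakly contractible. We call a pattern \emph{covering} if they are merely non-empty (Definition~\ref{def:covering}).

\begin{thmA}\label{thm:D}
Let $f\colon\cO\to\cP$ be a morphism of patterns with $\cP$ covering. If pullback along $f$ restricts to an equivalence $\WSF(\cP)\to\WSF(\cO)$, then $f$ is a Cauchy equivalence of patterns.
\end{thmA}

In \S\ref{sec:sharp} we show that (ii) cannot be deleted from the theorem of \cite{BHS}, that neither soundness hypothesis can be deleted from Theorem~\ref{thm:A}, and that Theorem~\ref{thm:D} fails if $\cP$ is not covering. We do not give a replacement criterion in those cases.

\subsubsection*{Relation to earlier work}
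Besides \cite{BHS}, the closest work is that of Blom, Loubaton and Ruit \cite[Theorem D]{BLR}. They identify weak Segal fibrations over any pattern with complete Segal presheaves on a category of layered trees, generalizing results of Barwick \cite{Barwick} and Kern \cite{Kern}. Their theorem is our main tool. It readily gives Theorem~\ref{thm:C}(1) when no retracts occur, and hence removes (iii) from the theorem of \cite{BHS}; we do not claim this case as new. Our contribution is the exact criterion, including its necessity and the treatment of retracts, together with the analysis of soundness.

The analogous question for algebras or Segal objects, rather than operads, is studied in \cite{Barkan} and \cite[\S10]{CH2}. In particular, \cite[Remark 10.4]{CH2} gives a necessary condition for extendable cartesian patterns when $f^{\el}$ is already known to be an equivalence. The appearance of retracts is familiar from the Morita theory of presheaves, and of operads and algebraic theories \cite{CG}.

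\subsubsection*{Organization}
In \S\ref{sec:trees} we review the description of weak Segal fibrations by trees. We prove Theorem~\ref{thm:C} in \S\ref{sec:suff}, by factoring a Cauchy equivalence into a step that splits idempotents and a step that is a Cauchy equivalence on trees. In \S\ref{sec:nec} we recover presheaves on the active slices of $\cO$ from $\WSF(\cO)$, as right modules, and deduce Theorems~\ref{thm:D} and~\ref{thm:A}. Corollary~\ref{cor:B} and the examples are in \S\ref{sec:ex}.

\section{Weak Segal fibrations and trees}\label{sec:trees}

We fix notation in \S\ref{sec:conv} and derive the theorem of Blom--Loubaton--Ruit in \S\ref{sec:forests}. In \S\ref{sec:discrete} we use it to construct the first of our test objects.

\subsection{Conventions}\label{sec:conv}
Patterns are small, and their elementary objects are closed under equivalence. We write $E_\alpha$ for the target of $\alpha\in\cO^{\el}_{Y/}$. Given an active $\omega\colon X\actto Y$, we write $X\intto X_\alpha\actto E_\alpha$ for the factorization of $\alpha\omega$.

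We write $\bar\cC$ for the idempotent completion of $\cC$. A functor $u$ of small $\infty$-categories is a Cauchy equivalence if and only if $\bar u$ is an equivalence, if and only if restriction along $u$ is an equivalence on functors to the $\infty$-category $\cS$ of spaces. In this case functors to idempotent complete $\infty$-categories extend uniquely along $u$; see \cite[\S\S4.4.5, 5.1.4]{HTT}.

Let $\cI(\cO)$ be the $\infty$-category of functors $p\colon\cA\to\cO$ with cocartesian lifts of inert morphisms, and functors over $\cO$ that preserve these lifts. Such an $\cA$ is itself a pattern. Its inert morphisms are these lifts, and its active morphisms and elementary objects are those lying over active morphisms and elementary objects. We have $\cA^{\el}_{x/}\simeq\cO^{\el}_{px/}$. The \emph{envelope} of $\cA$ is the functor
\[ \Env(\cA)\colon\cO\to\CatI,\qquad Y\mapsto\cA\times_{\cO}\cO^{\act}_{/Y}. \]
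A morphism $Y\to Y'$ acts on $(x,px\actto Y)$ by factoring $px\to Y'$ and pushing $x$ forward along the inert part \cite[Proposition 2.2.2]{BHS}. By \cite[Theorem E]{BHS}, the functor
\[ \Env\colon\cI(\cO)\to\Fun(\cO,\CatI)_{/\cO^{\act}_{/-}} \]
is fully faithful. Its image consists of the \emph{equifibered} transformations, those whose naturality squares at active morphisms are cartesian.

The object $\cA$ is \emph{fibrous} if for all $Y$ the square formed by $\Env(\cA)(Y)\to\lim_\alpha\Env(\cA)(E_\alpha)$ and $\cO^{\act}_{/Y}\to\lim_\alpha\cO^{\act}_{/E_\alpha}$ is cartesian, where $\alpha$ ranges over $\cO^{\el}_{Y/}$. By \cite[Proposition 4.1.6]{BHS} this is equivalent to the following conditions for all active $\omega\colon X\actto Y$.
\begin{enumerate}[label=(F\arabic*$_\omega$)]
\item The map $\cA_X^{\simeq}\to\lim_\alpha\cA_{X_\alpha}^{\simeq}$ is an equivalence.
\item For $w\in\cA_W$ and $x\in\cA_X$, with pushforwards $x_\alpha\in\cA_{X_\alpha}$, this square is cartesian:
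\[\begin{tikzcd}[row sep=small]
\Map_\cA(w,x)\ar[r]\ar[d]&\lim_\alpha\Map_\cA(w,x_\alpha)\ar[d]\\
\Map_\cO(W,X)\ar[r]&\lim_\alpha\Map_\cO(W,X_\alpha).
\end{tikzcd}\]
\end{enumerate}
It is a \emph{weak Segal fibration} if these conditions hold whenever $\omega$ is an identity. Both $\Fbrs(\cO)$ and $\WSF(\cO)$ are full subcategories of $\cI(\cO)$. They agree if $\cO$ is sound \cite[Proposition 4.1.7]{BHS}. Pullback along a strong Segal morphism preserves both, since by coinitiality the conditions at $\omega$ follow from those at $f\omega$.

\begin{defn}\label{def:covering}
Put $\epsilon_X=\Map_{\cO^{\xint}}(X,-)\colon\cO^{\el}\to\cS$, so that $\Map(\epsilon_X,C)\simeq\lim_{\cO^{\el}_{X/}}C$ for $C\colon\cO^{\el}\to\cS$. An active $\omega\colon X\actto Y$ induces a map
\[ \delta_\omega\colon\colim_{\alpha\in(\cO^{\el}_{Y/})^{\op}}\epsilon_{X_\alpha}\to\epsilon_X. \]
By \cite[Lemma 3.3.9]{BHS}, $\cO$ is \emph{sound} if and only if every $\delta_\omega$ is an equivalence. We say that $\cO$ is \emph{covering} if every $\delta_\omega$ is pointwise surjective on $\pi_0$. This means that every inert map from $X$ to an elementary object factors through some $X\intto X_\alpha$.
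\end{defn}

\begin{observation}\label{obs:strong}
By the dual of \cite[Proposition 4.1.2.5]{HTT}, a morphism $f$ is strong Segal if and only if all the maps $f^{\el}_!\epsilon_X\to\epsilon_{fX}$ are equivalences, where $f^{\el}_!$ is left Kan extension. In this case $f^{\el}_!\delta_\omega\simeq\delta_{f\omega}$. If $f$ also satisfies (C2), it follows that $\epsilon_X\simeq\epsilon_{fX}\circ f^{\el}$ and $\delta_\omega\simeq\delta_{f\omega}\circ f^{\el}$. In particular $\cO$ is then covering whenever $\cP$ is.
\end{observation}

\subsection{Forests and trees}\label{sec:forests}
Theorem~\ref{thm:trees} below is \cite[Theorem D]{BLR}. We give a proof because we need the explicit form of the equivalence and some of the intermediate steps.

\begin{notation}
A \emph{forest} of height $n$ is a chain $t=(t_0\actto\cdots\actto t_n)$ of active morphisms. It is a \emph{tree} if $t_n$ is elementary, and \emph{constant} if all its maps are equivalences. We write $t^-$ for the chain obtained by deleting $t_n$, and $t_{n-1,n}$ for $(t_{n-1}\actto t_n)$.

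Forests of height $n$ and componentwise inert transformations form an $\infty$-category $\cO_n$. By uniqueness of factorizations, the functor $\cO_n\to\cO_0=\cO^{\xint}$ taking $t$ to $t_n$ is a left fibration. We write $t\to t_\alpha$ for the lift of $\alpha$, and put $t_\alpha^-=(t_\alpha)^-$.

Let $\For(\cO)\to\Delta^{\op}$ be the cocartesian fibration classified by $\cO_\bullet$, and let $\Tr(\cO)\subseteq\For(\cO)$ be the full subcategory of trees. (This is $\Omega[\cO]^{\op}$ in \cite{BLR}.) For $s$ of height $m$ we have
\[ \Map(t,s)\simeq\coprod_{\phi\colon[m]\to[n]}\Map_{\cO_m}(\phi^*t,s). \]
\end{notation}

For $\cA\in\cI(\cO)$ the functor $\For(\cA)\to\For(\cO)$ is a left fibration. It is classified by the \emph{nerve} $N\cA\colon\For(\cO)\to\cS$, where $N\cA(t)$ is the space of lifts of $t$ to $\cA$. The nerve takes pullback along a morphism $f$ to restriction along $\For(f)$.

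A functor $M\colon\For(\cO)\to\cS$ is \emph{Segal at} a forest $t$ of height $n\geq2$ if
\[ M(t)\to M(t^-)\times_{M(t_{n-1})}M(t_{n-1,n}) \]
is an equivalence. It is \emph{complete at} $X\in\cO$ if its values on the constant chains at $X$ form a complete Segal space $M(X^\bullet)$.

\begin{propn}\label{prop:nerve}
The nerve is fully faithful on $\cI(\cO)$. Its image consists of the functors that are Segal at all forests and complete at all objects.
\end{propn}
\begin{proof}
Let $\widetilde{\For}\to\Delta^{\op}\times\cO$ be the left fibration classified by $([n],Y)\mapsto\Map([n],\cO^{\act}_{/Y})$. An object of its fiber $\widetilde\cO_n$ over $[n]$ is a forest $t$ together with an active map $t_n\actto Y$. Morphisms in this fiber are inert on $t$ and arbitrary on $Y$. Viewing $\infty$-categories as complete Segal spaces gives a fully faithful functor
\[ \Fun(\cO,\CatI)_{/\cO^{\act}_{/-}}\hookrightarrow\Fun(\widetilde{\For},\cS). \]
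The forgetful functor $q\colon\widetilde\cO_n\to\cO_n$ has the fully faithful left adjoint $t\mapsto(t,\id_{t_n})$, and the counit lies over the active map $t_n\actto Y$. Hence $q$ is the localization at the morphisms that lie over active maps. Unstraightening preserves fiberwise localizations \cite[\S2]{Hinich}, so $q\colon\widetilde{\For}\to\For(\cO)$ is also the localization at these morphisms. Inverting them is the equifibered condition, and by its description above $\Env(\cA)$ corresponds to $N\cA\circ q$.

It follows that $N$ is fully faithful. Moreover, $M$ is in its image if and only if, for each $Y$, the simplicial space over the nerve of $\cO^{\act}_{/Y}$ with fibers $M(t)$ is a complete Segal space. The Segal condition can be checked on these fibers. A Segal space over a complete Segal space is complete if and only if its fibers over objects are complete, and here those fibers are the $M(X^\bullet)$.
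\end{proof}

For a forest $t$ of height $n$, consider the following square, where $\alpha$ ranges over $\cO^{\el}_{t_n/}$ and the bottom row is taken to be contractible if $n=0$:
\[\begin{tikzcd}[row sep=small]
M(t)\ar[r]\ar[d]&\lim_\alpha M(t_\alpha)\ar[d]\\
M(t^-)\ar[r]&\lim_\alpha M(t_\alpha^-).
\end{tikzcd}\tag{$\square_t$}\]

\begin{observation}\label{obs:fibrous}
Apply $\Map([n],-)$ to the square that defines fibrous patterns and pass to fibers. This shows that $\cA$ is fibrous if and only if, for $M=N\cA$, the bottom map of every $\square_t$ is an equivalence.
\end{observation}

\begin{lemma}\label{lem:kan}
A functor $M\colon\For(\cO)\to\cS$ is right Kan extended from $\Tr(\cO)$ if and only if every $\square_t$ is cartesian.
\end{lemma}
\begin{proof}
Put $h^t=\Map(t,-)|_{\Tr(\cO)}$ and let $s$ be a tree of height $m$. The map $h^{t^-}(s)\to h^t(s)$ is the inclusion of the summands with $\phi(m)<n$, and likewise for each $t_\alpha$. If $\phi(m)=n$, then, since $\cO_m\to\cO_0$ is a left fibration, the map
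\[ \colim_\alpha\Map_{\cO_m}(\phi^*t_\alpha,s)\to\Map_{\cO_m}(\phi^*t,s) \]
is a base change of $\colim_\alpha\epsilon_{E_\alpha}(s_m)\to\epsilon_{t_n}(s_m)$. This is an equivalence by the co-Yoneda lemma. Thus $h^t$ is the pushout of $h^{t^-}\leftarrow\colim_\alpha h^{t_\alpha^-}\to\colim_\alpha h^{t_\alpha}$, and so $\square_t$ is cartesian for right Kan extensions.

Conversely, suppose every $\square_t$ is cartesian. The unit from $M$ to the Kan extension of its restriction is an equivalence on trees. By induction on the height it is then an equivalence on all forests.
\end{proof}

From now on we extend functors on $\Tr(\cO)$ to forests by right Kan extension.

\begin{thm}[Blom--Loubaton--Ruit]\label{thm:trees}
The nerve identifies $\WSF(\cO)$ with the full subcategory of $\Fun(\Tr(\cO),\cS)$ on the functors that are Segal at all trees and complete at all elementary objects.
\end{thm}
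\begin{proof}
Suppose that $M\colon\For(\cO)\to\cS$ is Segal at all trees and that $\square_t$ is cartesian in height $1$. For $t$ of height $n\geq2$, the Segal conditions at the trees $t_\alpha$ and the square for $t_{n-1,n}$ give
\begin{align*}
M(t^-)\times_{\lim M(t_\alpha^-)}\lim M(t_\alpha)&\simeq M(t^-)\times_{\lim M((t_{n-1})_\alpha)}\lim M((t_{n-1,n})_\alpha)\\
&\simeq M(t^-)\times_{M(t_{n-1})}M(t_{n-1,n}).
\end{align*}
So $M$ is Segal at $t$ if and only if $\square_t$ is cartesian.

By Lemma~\ref{lem:kan}, a nerve $N\cA$ is therefore Kan extended from trees if and only if $\square_t$ is cartesian in heights $0$ and $1$. Height $0$ is (F1$_{\id}$). Given this, the square for $\phi\colon W\actto X$ is cartesian if and only if the maps
\[ \Map_\phi(w,x)\to\lim_\alpha\Map_{\alpha\phi}(w,x_\alpha) \]
are equivalences for all $w$ and $x$. These are the maps on fibers of the square (F2$_{\id}$) over active $\phi$. An arbitrary $\phi$ reduces to this case by pushing $w$ forward along the inert part of $\phi$. Thus $N\cA$ is Kan extended from trees if and only if $\cA\in\WSF(\cO)$.

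Finally, let $M$ be Kan extended from trees, Segal at trees and complete at elementary objects. By the first paragraph it is Segal at all forests. By induction using $\square_t$ we have $M(X^\bullet)\simeq\lim_\alpha M(E_\alpha^\bullet)$, so $M$ is complete at every $X$. It is therefore a nerve by Proposition~\ref{prop:nerve}.
\end{proof}

We will not distinguish a weak Segal fibration from its nerve.

\subsection{Trivial fibrations}\label{sec:discrete}
The trees of height $0$ form a full subcategory $\cO^{\el}\subseteq\Tr(\cO)$. Restriction to it gives $\Gamma\colon\WSF(\cO)\to\Fun(\cO^{\el},\cS)$.

\begin{lemma}\label{lem:eta}
The functor $\Gamma$ has a fully faithful left adjoint $\eta$. On a tree $t$ of height $n$, the value $\eta(C)(t)$ is $C(t_n)$ if $t$ is constant and is empty otherwise. Every active morphism of $\eta(C)$ lies over a locally invertible morphism.
\end{lemma}
\begin{proof}
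The $\infty$-category of maps $E\to t$ with $E\in\cO^{\el}$ is $\cO^{\el}_{/t_n}$ if $t$ is constant, and empty otherwise. So the formula describes the left Kan extension of $C$ to $\Tr(\cO)$, and it suffices to check the conditions of Theorem~\ref{thm:trees}. If $t_{n-1}\actto t_n$ is not invertible, both sides of the Segal map are empty. Otherwise $t^-$ is a tree, and the Segal map is an equivalence by the formula. The simplicial spaces $\eta(C)(E^\bullet)$ are constant, hence complete.

If $\eta(C)$ has a morphism over $u\colon X\actto Y$, then it has one over each $X_\alpha\actto E_\alpha$. These maps are therefore equivalences, so $u$ is locally invertible.
\end{proof}

\begin{propn}\label{prop:sound}
A pattern $\cO$ is sound if and only if $\Fbrs(\cO)=\WSF(\cO)$.
\end{propn}
\begin{proof}
One direction was recalled above. For the other, condition (F1$_\omega$) for $\eta(C)$ says that $\Map(\delta_\omega,C)$ is an equivalence. If this holds for all $C$, then $\delta_\omega$ is an equivalence.
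\end{proof}

\section{The criterion is sufficient}\label{sec:suff}

This section proves Theorem~\ref{thm:C}. In \S\ref{sec:treecomp} we treat the case where the active slices are equivalent. We then study locally inert morphisms in \S\ref{sec:li} and adjoin retracts along them in \S\ref{sec:adjoin}. The two steps are combined in \S\ref{sec:proofC}.

\subsection{Comparing trees}\label{sec:treecomp}

\begin{propn}\label{prop:treecomp}
Suppose that $f\colon\cO\to\cP$ satisfies \textup{(C1)} and \textup{(C2)}, and that $\cO^{\act}_{/E}\to\cP^{\act}_{/fE}$ is an equivalence for all $E\in\cO^{\el}$. Then $f^*\colon\WSF(\cP)\to\WSF(\cO)$ is an equivalence. If $\cP$ is slim, it restricts to an equivalence on fibrous patterns.
\end{propn}
\begin{proof}
The fiber of $\cO_m\to\cO_0$ at an elementary object $E$ is $\Map([m-1],\cO^{\act}_{/E})$, so $f$ is an equivalence on these fibers. For a forest $u$ and a tree $s$ of height $m$, the fiber of $\Map_{\cO_m}(u,s)\to\epsilon_{u_m}(s_m)$ at $\alpha$ is the space of paths from $u_\alpha$ to $s$ in such a fiber. By Observation~\ref{obs:strong} it follows that $\Tr(f)$ is fully faithful.

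Let $t$ be a tree of height $n$ in $\cP$, and choose a retraction $t_n\to fE\to t_n$ in $\cP^{\el}$. It lifts along the left fibration $\cP_n\to\cP_0$ to a retraction $t\to t'\to t$. Since $t'$ ends in $fE$, it lies in the image of $f$. Thus $\Tr(f)$ is a Cauchy equivalence, and restriction along it is an equivalence on functors to $\cS$.

By Lemma~\ref{lem:kan} and (C1), this restriction commutes with Kan extension to forests. So $M\circ f$ is Segal at $s$ if and only if $M$ is Segal at $fs$, and similarly for completeness. The Segal map is natural in $t\in\cP_n$, the simplicial space $M(E^\bullet)$ is natural in $E\in\cP^{\el}$, and both conditions are stable under retracts. Theorem~\ref{thm:trees} now gives the first claim.

Suppose that $\cP$ is slim, that $\cB\in\WSF(\cP)$, and that $f^*\cB$ is fibrous. Every forest $t$ in $\cP$ extends to a tree, so it is a retract in $\cP_n$ of some $fs$. The bottom map of $\square_t$ is natural in $t\in\cP_n$, since its target is a right Kan extension from the trees in $\cP_n$. At $fs$ it is an equivalence, by (C1) and Observation~\ref{obs:fibrous}. Hence it is an equivalence at $t$, and $\cB$ is fibrous.
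\end{proof}

\subsection{Locally inert morphisms}\label{sec:li}
Call a morphism $u\colon X\to Y$ in a pattern \emph{locally inert} if $\alpha u$ is inert for all $\alpha\in\cO^{\el}_{Y/}$. The locally invertible morphisms are thus those that are active and locally inert. The locally inert morphisms form a subcategory $\cO^{\li}\supseteq\cO^{\xint}$. It contains $\cO^{\el}$ as a full subcategory, and $\cO^{\el}\times_{\cO^{\li}}\cO^{\li}_{X/}\simeq\cO^{\el}_{X/}$. Cancellation for inert morphisms gives:
\begin{equation}\label{eq:cancel}
\text{if $j$ is inert and $vj$ is locally inert, then $v$ is locally inert.}
\end{equation}

\begin{lemma}\label{lem:retract}
Let $g\colon X\to X'$ be a morphism in a pattern, and let
\[ X\xrightarrow{i}Y\xrightarrow{r}X,\qquad X'\xrightarrow{i'}Y'\xrightarrow{r'}X' \]
be retractions by active morphisms. Then $g$ is a retract of $i'gr$. The induced retraction $Z\to Z_1\to Z$ between the middle objects of their factorizations consists of active morphisms. These are locally invertible if $i$ and $r$ are.
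\end{lemma}
\begin{proof}
The pairs $(i,i')$ and $(r,r')$ give maps $g\to i'gr\to g$ whose composite is an equivalence. Functoriality of factorizations gives the commutative diagram
\[\begin{tikzcd}[row sep=small]
X\ar[r,tail]\ar[d,"i"']&Z\ar[r,rightsquigarrow]\ar[d]&X'\ar[d,"i'"]\\
Y\ar[r,tail]\ar[d,"r"']&Z_1\ar[r,rightsquigarrow]\ar[d]&Y'\ar[d,"r'"]\\
X\ar[r,tail]&Z\ar[r,rightsquigarrow]&X'.
\end{tikzcd}\]
The middle vertical maps are active by cancellation in the right-hand squares. If $i$ and $r$ are locally inert, then so are these maps, by \eqref{eq:cancel} in the left-hand squares.
\end{proof}

\begin{lemma}\label{lem:leftfib}
If $\cA\in\WSF(\cO)$, then $\cA^{\li}\to\cO^{\li}$ is a left fibration. It is classified by $X\mapsto\lim_{E\in\cO^{\el}_{X/}}\cA_E^{\simeq}$.
\end{lemma}
\begin{proof}
Fix $x\in\cA_X$. For $u\colon X\to Y$ let $L(u)$ be the space of lifts of $u$ with source $x$. The weak Segal conditions give $L(u)\simeq\lim_\alpha L(\alpha u)$, with $\alpha\in\cO^{\el}_{Y/}$. If $u$ is locally inert, then a lift is locally inert exactly when its image in each $L(\alpha u)$ is cocartesian. The cocartesian lifts form a contractible component of $L(\alpha u)$, so the space of locally inert lifts of $u$ is contractible. This proves the first claim. The second is (F1$_{\id}$).
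\end{proof}

Let $\cK$ be the $\infty$-category whose objects are the active morphisms $\omega\colon X\actto Y$ of $\cO$, and whose morphisms are commutative squares with locally inert components. It maps to $\cO^{\li}$ by taking the source.

\begin{lemma}\label{lem:functorial}
For $G\colon\cO^{\li}\to\cS$, the map $G(X)\to\lim_\alpha G(X_\alpha)$ is functorial in $\omega\in\cK$. For $\cA\in\cI(\cO)$, the square in \textup{(F2$_\omega$)} is functorial in $w\in\cA^{\op}$ and in $(\omega,x)\in\cK\times_{\cO^{\li}}\cA^{\li}$.
\end{lemma}
\begin{proof}
Let $\cK^{\el}\subseteq\cK$ be the full subcategory of morphisms with elementary target. By orthogonality and \eqref{eq:cancel}, the functor $\alpha\mapsto(X_\alpha\actto E_\alpha)$ is left adjoint to the projection $\cK^{\el}_{\omega/}\to\cO^{\el}_{Y/}$. It is therefore coinitial. So the map in question is the unit of right Kan extension along $\cK^{\el}\subseteq\cK$, and is functorial. Since $x\to x_\alpha$ is cocartesian, the same argument applies to $\cK\times_{\cO^{\li}}\cA^{\li}$ and to both rows of the square.
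\end{proof}

\subsection{Adjoining retracts}\label{sec:adjoin}

\begin{propn}\label{prop:adjoin}
Let $\cQ$ be a pattern, and let $\cO\subseteq\cQ$ be a full subcategory that contains the elementary objects and is closed under factorizations. Suppose that every object of $\cQ$ is a retract of an object of $\cO$ through locally invertible morphisms. Then restriction gives equivalences
\[ \WSF(\cQ)\simeq\WSF(\cO),\qquad\Fbrs(\cQ)\simeq\Fbrs(\cO). \]
\end{propn}
\begin{proof}
We regard $\cQ$ as a full subcategory of $\bar\cO$ and construct an inverse. Given $\cA\in\WSF(\cO)$, let $\cG\to\cQ^{\li}$ be the left fibration classified by
\[ G(X)=\lim_{E\in\cQ^{\el}_{X/}}\cA_E^{\simeq}. \]
By Lemma~\ref{lem:leftfib} its restriction to $\cO^{\li}$ is $\cA^{\li}$. Retractions lift along left fibrations, so $\cA^{\li}\subseteq\cG$ is a Cauchy equivalence. Hence $\cA^{\li}\to\cA$ extends uniquely to a functor $\sigma\colon\cG\to\bar\cA$, which lies over $\bar\cO$ by uniqueness. Let $\hat\cA\to\cQ$ be the full subcategory of $\bar\cA$ on the essential image of $\sigma$. Its restriction to $\cO$ is $\cA$. We check that it is a weak Segal fibration.

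\emph{Inert lifts.} By Lemma~\ref{lem:retract}, every inert morphism of $\cQ$ is a retract in $\Ar(\cQ^{\li})$ of an inert morphism of $\cO$. So a morphism of $\cG$ over an inert map is a retract of an inert morphism of $\cA$. The mapping space criterion for cocartesian morphisms is stable under retracts, both of the morphism and of the test object. Hence $\sigma$ takes morphisms over inert maps to cocartesian morphisms, and $\hat\cA\in\cI(\cQ)$. It also follows that $\sigma$ lands in $\hat\cA^{\li}$. In particular, every object of $\hat\cA$ is a retract in $\hat\cA^{\li}$ of an object of $\cA$.

\emph{The weak Segal conditions.} By Lemma~\ref{lem:functorial}, each square (F2$_{\id}$) for $\hat\cA$ is a retract of one for $\cA$, and so is cartesian. This implies that the second map in
\[ G(X)\xrightarrow{\sigma}\hat\cA_X^{\simeq}\to\lim_{E\in\cQ^{\el}_{X/}}\cA_E^{\simeq}=G(X) \]
is a monomorphism. The composite is the identity, so both maps are equivalences. This is (F1$_{\id}$).

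\emph{The inverse.} The functor $\sigma$ is natural in $\cA$, so $\cA\mapsto\hat\cA$ is a functor $\WSF(\cO)\to\WSF(\cQ)$, and it is a section of restriction. Let $\cB\in\WSF(\cQ)$ and put $\cA=\cB|_\cO$. Then $\cG\simeq\cB^{\li}$ by Lemma~\ref{lem:leftfib}. So $\cA\subseteq\cB$ is a Cauchy equivalence, and we get a natural fully faithful functor $\cB\to\bar\cA$ over $\bar\cO$. It restricts to $\sigma$ on $\cB^{\li}$ by uniqueness, so its image is $\hat\cA$.

\emph{Fibrous patterns.} Suppose that $\cA$ is fibrous. By Lemma~\ref{lem:retract}, an active morphism $\omega$ of $\cQ$ is a retract in $\cK$ of an active morphism $\nu$ of $\cO$. This retraction lifts along the left fibration $\hat\cA^{\li}\to\cQ^{\li}$. By Lemma~\ref{lem:functorial}, conditions (F1$_\omega$) and (F2$_\omega$) for $\hat\cA$ therefore follow from (F1$_\nu$) and (F2$_\nu$) for $\cA$.
\end{proof}

\subsection{Factoring a Cauchy equivalence}\label{sec:proofC}

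\begin{lemma}\label{lem:factor}
A Cauchy equivalence of patterns $f\colon\cO\to\cP$ factors as $\cO\subseteq\cQ\xrightarrow{g}\cP$, where the inclusion is as in Proposition~\ref{prop:adjoin}, and $g$ satisfies the hypotheses in the first sentence of Proposition~\ref{prop:treecomp}.
\end{lemma}
\begin{proof}
The retracts of inert and of active morphisms form a factorization system on $\bar\cO$. Indeed, orthogonality passes to retracts. Every arrow of $\bar\cO$ is a retract of an arrow of $\cO$, so the factorization functor $\Ar(\cO)\to\Fun([2],\cO)$ extends to $\bar\cO$. The same applies to $\bar\cP$, and $\bar f$ preserves both classes. We give $\bar\cO$ the elementary objects of $\cO$.

Let $\cQ\subseteq\bar\cO$ be the full subcategory of objects $X$ such that $\bar fX\in\cP$ and there is a retraction $X\xrightarrow{i}Y\xrightarrow{r}X$ by active morphisms, with $Y\in\cO$ and with $\bar fi$ and $\bar fr$ locally invertible in $\cP$. Applying Lemma~\ref{lem:retract} in $\bar\cO$ and in $\cP$ shows that $\cQ$ is closed under factorizations. So $\cQ$ is a pattern containing $\cO$, and $\bar f$ restricts to a morphism of patterns $g\colon\cQ\to\cP$ with $g^{\el}=f^{\el}$.

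Let $E$ be elementary. Every object of $\cQ^{\act}_{/E}$ is a retract of one in $\cO^{\act}_{/E}$, so $\cQ^{\act}_{/E}\to\cP^{\act}_{/fE}$ is fully faithful by (C3). Given $X'\in\cP^{\act}_{/fE}$, choose a retraction $X'\to fY\to X'$ as in (C3). The corresponding coherent idempotent on $fY$ lifts to $\cO^{\act}_{/E}$ by full faithfulness. It splits in $\bar\cO_{/E}$ as $X\to Y\to X$. The map $X\to E$ is a retract of an active map, so all these maps are active. By uniqueness of splittings, $\bar f$ takes this retraction to the given one. Hence $X\in\cQ$ and $gX\simeq X'$. So $g$ is an equivalence on active slices over elementary objects.

In particular, a morphism of $\cQ$ with elementary target is inert if its image is inert, since its active part is then sent to an equivalence. So $g$ reflects locally inert morphisms, and the maps $i$ and $r$ above are locally invertible in $\cQ$. Thus Proposition~\ref{prop:adjoin} applies to $\cO\subseteq\cQ$.

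Finally, $f^{\el}_!\epsilon_X\to\epsilon_{gX}$ is natural for morphisms that are locally inert in both $\cQ$ and $\cP$. It is therefore a retract of the equivalence $f^{\el}_!\epsilon_Y\to\epsilon_{fY}$. By Observation~\ref{obs:strong}, $g$ is strong Segal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (1), and part (2) for slim $\cP$, follow from Lemma~\ref{lem:factor} and Propositions~\ref{prop:treecomp} and~\ref{prop:adjoin}.

If $\cP$ is sound, then $\Fbrs(\cP)=\WSF(\cP)\to\WSF(\cO)$ is an equivalence that lands in the full subcategory $\Fbrs(\cO)$. This proves the rest of (2).

For (3), suppose that $\cO$ is sound and that $f^*$ is an equivalence on fibrous patterns. Then $\Fbrs(\cO)=\WSF(\cO)$, so by (1) we have $\Fbrs(\cP)=\WSF(\cP)$. Hence $\cP$ is sound by Proposition~\ref{prop:sound}.
\end{proof}

\section{The criterion is necessary}\label{sec:nec}

We now prove Theorem~\ref{thm:D}. Conditions (C1) and (C2) are detected by the objects $\eta(C)$, as we show in \S\ref{sec:necel}. For (C3) we introduce right modules in \S\ref{sec:modules}, and we conclude in \S\ref{sec:proofD}.

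\subsection{Elementary objects}\label{sec:necel}

\begin{propn}\label{prop:necel}
Let $f\colon\cO\to\cP$ be any morphism of patterns such that pullback restricts to an equivalence $\WSF(\cP)\to\WSF(\cO)$. Then $f$ satisfies \textup{(C1)} and \textup{(C2)}. Moreover, an active morphism of $\cO$ with elementary target is an equivalence if its image under $f$ is one.
\end{propn}
\begin{proof}
For $C\colon\cP^{\el}\to\cS$, condition (F1$_{\id}$) for $f^*\eta(C)$ says that $\Map(\epsilon_{fX},C)\to\Map(f^{\el}_!\epsilon_X,C)$ is an equivalence. By Observation~\ref{obs:strong}, this gives (C1).

Let $f_!$ be the inverse of $f^*$. Passing to left adjoints in $\Gamma f^*\simeq(f^{\el})^*\Gamma$ gives $f_!\eta\simeq\eta f^{\el}_!$. Since $f_!$ and $\eta$ are fully faithful, so is $f^{\el}_!$. Its right adjoint $(f^{\el})^*$ is conservative. Indeed, if it inverts $C\to C'$, then the formula in Lemma~\ref{lem:eta} shows that $f^*$ inverts $\eta(C)\to\eta(C')$, so that $C\to C'$ is an equivalence. Thus $f^{\el}_!$ is an equivalence, which gives (C2).

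In particular $f^{\el}_!$ preserves the terminal object, so $f^*\eta(*)\simeq f^*f_!\eta(*)\simeq\eta(*)$. Evaluating on trees of height $1$ gives the last claim.
\end{proof}

\subsection{Right modules}\label{sec:modules}
In this subsection $\cO$ is a covering pattern. Informally, a right module over $\cA$ is obtained by adding a new colour to $\cA$, together with operations from the old colours to the new one.

\begin{construction}
For a tree $t$ of height $n$, let $J(t)$ be the set of monotone \emph{labellings} $\lambda\colon[n]\to[1]$ such that $t_i\actto t_n$ is an equivalence whenever $\lambda(i)=1$. Morphisms of trees preserve this condition, so $J$ is a subfunctor of $t\mapsto\mathrm{Hom}_\Delta([n],[1])$. The constant labellings $0$ and $1$ give subfunctors $*\subseteq J$ and $\eta(*)\subseteq J$.

For a map $M\to J$ in $\Fun(\Tr(\cO),\cS)$, we write $M(t,\lambda)$ for the fiber at $\lambda$. We write $M_0$ and $M_1$ for the pullbacks of $M$ to the two subfunctors.
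\end{construction}

\begin{lemma}\label{lem:Jsegal}
Given $M\to J$, the functor $M$ is Segal at a tree $t$ of height $n\geq2$ if and only if $M_0$ is Segal at $t$ and the following maps are equivalences:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M(t,0\cdots01)\to M_0(t^-)\times_{M_0(t_{n-1})}M(t_{n-1,n},01)$;
\item $M(t,\lambda)\to M(t^-,\lambda|_{[n-1]})\times_{M_1(t_{n-1})}M_1(t_{n-1,n})$, for all $\lambda\in J(t)$ with $\lambda(n-1)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ be a forest of height $k$. We claim that $0$ is the only element of the set $J(u)$ that restricts to $0\in J(u_k)$. Suppose that an element restricts to $0\in J(u_j)$, where $j>0$. For $\alpha\in\cO^{\el}_{u_j/}$ the tree $(u_{j-1})_\alpha\actto E_\alpha$ has last label $0$, so both of its labels are $0$. Since $\cO$ is covering, every inert map from $u_{j-1}$ to an elementary object factors through some $(u_{j-1})_\alpha$. So our element restricts to $0\in J(u_{j-1})$. By induction it restricts to $0$ on every $u_j$. Every tree under $u$ then has last label $0$, and so is labelled $0$. This proves the claim.

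Right Kan extension preserves pullbacks, so the claim shows that the fiber of $M(t^-)\to J(t_{n-1})$ at $0$ is $M_0(t^-)$. Now decompose the Segal map at $t$ according to the labelling of $t_{n-1,n}$. The labellings $00$ and $01$ give the Segal map of $M_0$ and the map (a), respectively. If the labelling $11$ occurs, then $t^-$ is a tree, and this summand is the coproduct of the maps (b).
\end{proof}

Taking $M=J$ shows that $J$ is Segal at all trees. Since $J(E^\bullet)$ is the nerve of $[1]$, we have $J\in\WSF(\cO)$.

\begin{defn}
For $\cA\in\WSF(\cO)$, let $\Mod(\cA)$ be the fiber at $(\cA,\eta(*))$ of the functor
\[ \WSF(\cO)_{/J}\to\WSF(\cO)\times\WSF(\cO)_{/\eta(*)},\qquad M\mapsto(M_0,M_1). \]
Let $\cD(\cA)\to\cO^{\el}$ be the cocartesian fibration classified by $E\mapsto\Env(\cA)(E)^{\op}$.
\end{defn}

\begin{observation}\label{obs:glue}
We will use the following standard gluing principle (cf.\ \cite[\S A.8]{HA}). Let $\cC'$ and $\cC''$ be complementary full subcategories of $\cC$, with no morphisms from $\cC''$ to $\cC'$. Then the $\infty$-category of extensions of $G\colon\cC''\to\cS$ to $\cC$ is $\Fun(\cC',\cS)_{/R}$, where $R$ is the restriction to $\cC'$ of the right Kan extension of $G$.
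\end{observation}

\begin{propn}\label{prop:modules}
There is an equivalence $\Mod(\cA)\simeq\Fun(\cD(\cA),\cS)$. Suppose that $f\colon\cO\to\cP$ is a strong Segal morphism of covering patterns with $f^*J_\cP\simeq J_\cO$. Then for $\cB\in\WSF(\cP)$ the pullback functor $\Mod(\cB)\to\Mod(f^*\cB)$ corresponds to restriction along $\cD(f^*\cB)\to\cD(\cB)$.
\end{propn}
\begin{proof}
Let $\cJ\to\Tr(\cO)$ be the left fibration classified by $J$, so that maps $M\to J$ are the same as functors $\cJ\to\cS$. Let $\cJ_0$, $\cJ_1$ and $\cJ_{01}$ be the full subcategories on which the labelling is constantly $0$, constantly $1$, and non-constant. There are no morphisms from $\cJ_0$ or $\cJ_1$ to the other two parts. By Observation~\ref{obs:glue}, the functors $M$ with $M_0=\cA$ and $M_1=\eta(*)$ form the $\infty$-category $\Fun(\cJ_{01},\cS)_{/R}$, where
\[ R(t,\lambda)=N\cA(t|_{\lambda^{-1}(0)}). \]

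For $(t,\lambda)\in\cJ_{01}$ write $\lambda^{-1}(0)\cong[a]$ and $\lambda^{-1}(1)\cong[l]$. The part of $t$ labelled $1$ is constant at an elementary object $E$. A morphism in $\cJ_{01}$ amounts to simplicial operators on $[a]$ and $[l]$ and an inert map from $E$ to an elementary object. Thus $\cJ_{01}\to\Delta^{\op}\times\Delta^{\op}\times\cO^{\el}$ is the left fibration classified by $([a],[l],E)\mapsto\Map([a],\cO^{\act}_{/E})$. As in the proof of Proposition~\ref{prop:nerve}, the total space of $R$ is classified by $\Map([a],\Env(\cA)(E))$. So $M$ amounts to spaces $T_{a,l}(E)$ with maps
\[ T_{a,l}(E)\to\Map([a],\Env(\cA)(E)), \]
functorial in $[a]$, $[l]$ and $E$.

We now apply Lemma~\ref{lem:Jsegal}. Condition (b) says that all the last face maps $T_{a,l}\to T_{a,l-1}$ are equivalences, or equivalently that $T$ is constant in $[l]$. Condition (a) says that the last vertex induces equivalences
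\[ T_{a,0}(E)\simeq\Map([a],\Env(\cA)(E))\times_{\Env(\cA)(E)^{\simeq}}T_{0,0}(E). \]
This means that $T_{\bullet,0}(E)$ is the nerve of a right fibration over $\Env(\cA)(E)$; see \cite[\S1]{BdB}. Completeness is then automatic, since $M(E^\bullet)$ is a Segal space over the nerve of $[1]$ with complete fibers.

So $\Mod(\cA)$ is the $\infty$-category of natural transformations to $\Env(\cA)|_{\cO^{\el}}$ that are pointwise right fibrations. Taking opposites and unstraightening identifies these with left fibrations over $\cD(\cA)$.

A morphism $f$ as in the statement respects the decomposition of $\cJ$. It also respects $R$, because it preserves nerves of weak Segal fibrations. Hence every step commutes with restriction along $f$.
\end{proof}

\subsection{Active slices}\label{sec:proofD}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Proposition~\ref{prop:necel}, $f$ satisfies (C1) and (C2), and $f^*J_\cP\simeq J_\cO$ compatibly with the two subfunctors. By Observation~\ref{obs:strong}, $\cO$ is covering.

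Let $\cB\in\WSF(\cP)$. The $\infty$-category $\Mod(\cB)$ is defined in terms of $\WSF(\cP)$, the objects $\cB$ and $J$, and the two subobjects of $J$. So the equivalence $f^*$ induces an equivalence $\Mod(\cB)\to\Mod(f^*\cB)$. By Proposition~\ref{prop:modules}, the functor $\cD(f^*\cB)\to\cD(\cB)$ is a Cauchy equivalence. We claim that for each $E\in\cO^{\el}$ the functor
\begin{equation}\label{eq:env}
\Env(f^*\cB)(E)\to\Env(\cB)(fE),
\end{equation}
whose opposite is the induced functor on fibers, is also a Cauchy equivalence.

It is fully faithful because both $\cD(f^*\cB)\to\cD(\cB)$ and $f^{\el}$ are. Let $z\in\cD(\cB)$ lie over $fE$. Choose a retraction $z\to z'\to z$, where $z'$ is the image of an object over some $E'$. The map $z'\to z$ lies over $f\rho$ for some $\rho\colon E'\to E$ in $\cO^{\el}$. The retraction then lives in $\cD(\cB)\times_{\cP^{\el}}\cP^{\el}_{/fE}$, which maps to the fiber over $fE$ by cocartesian pushforward. So $z$ is a retract of $(f\rho)_!z'$ in this fiber. This object is in the image, since our functor preserves cocartesian morphisms. This proves the claim.

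For $\cB=\cP$, the functor \eqref{eq:env} is $\cO^{\act}_{/E}\to\cP^{\act}_{/fE}$, which is therefore fully faithful. Next take $\cB=\eta(*)$, which has an object over every object of $\cP$. Each $X\in\cP^{\act}_{/fE}$ thus lifts to $\Env(\cB)(fE)$, and the lift is a retract of an object in the image of \eqref{eq:env}. This retraction projects to a retraction $X\to fY\to X$ in $\cP^{\act}_{/fE}$. Both of its maps are locally invertible by Lemma~\ref{lem:eta}. This proves (C3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Sound patterns are covering, and over them fibrous patterns and weak Segal fibrations coincide. So the result follows from Theorems~\ref{thm:C} and~\ref{thm:D}.
\end{proof}

\section{Consequences and examples}\label{sec:ex}

We specialize the criterion to extendable patterns in \S\ref{sec:extendable}, and show in \S\ref{sec:sharp} that our hypotheses are needed.

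\subsection{Extendable patterns}\label{sec:extendable}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Condition (C1) is (i). Since $\cO^{\el}$ is idempotent complete, (C2) is equivalent to (iv).

A locally invertible map $X\actto Y$ in $\cP$ has terminal image in each $\cP^{\act}_{/E_\alpha}$. By extendability it is terminal in $\cP^{\act}_{/Y}$, and so is an equivalence. Thus (C3) says that $\cO^{\act}_{/E}\to\cP^{\act}_{/fE}$ is an equivalence for all elementary $E$.

This implies (v) for necessary $X$, since $\cO^{\act}_{/X}\simeq(\cO^{\act}_{/E})_{/X}$ for any $X\actto E$. Conversely, as in \cite[Lemma 5.1.4]{BHS}, the spaces of maps to $X$ in $\cO^{\act}_{/E}$ are the fibers of $(\cO^{\act}_{/X})^{\simeq}\to(\cO^{\act}_{/E})^{\simeq}$. So (v) for necessary objects gives an equivalence of slices. Now apply Theorem~\ref{thm:A}.
\end{proof}

\begin{ex}\label{ex:negative}
Corollary~\ref{cor:B} can rule out comparisons. We use the soundness and extendability statements in \cite[\S\S3.3, 5.2]{BHS}.
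\begin{enumerate}
\item Let $n\geq2$, and consider the sound pattern $\cO=\Delta^{n,\op,\flat}$, whose only elementary object is $([1],\dots,[1])$. The object $Y=([0],[1],\dots,[1])$ is necessary, $\cO^{\el}_{Y/}$ is empty, and $\cO^{\act}_{/Y}$ has infinitely many isomorphism classes. If $f\colon\cO\to\cP$ is strong Segal and $\cP$ is extendable, then $\cP^{\act}_{/fY}\simeq*$, so (v) fails at $Y$. Hence no morphism from $\cO$ to a sound and extendable pattern induces an equivalence on fibrous patterns.
\item For a non-trivial finite group $G$, the morphism $\xF_{G,*}\to\Span(\xF_G)$ discussed at the end of \cite[\S5.2]{BHS} fails (iv). This by itself now proves that restriction from genuine to naive $G$-$\infty$-operads is not an equivalence.
\end{enumerate}
\end{ex}

\begin{ex}\label{ex:retracts}
Let $u\colon\cC\to\cC'$ be a Cauchy equivalence that is not an equivalence. Declaring all morphisms inert and all objects elementary makes $u$ a Cauchy equivalence of sound patterns that fails (iv).

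Alternatively, make $\cC^{\triangleright}$ a pattern in which all morphisms are active and only the cone point is elementary. This pattern is sound, and all morphisms of $\cC$ are locally invertible. So $u^{\triangleright}$ is a Cauchy equivalence of sound patterns that fails (v), even at the elementary object.
\end{ex}

\subsection{The hypotheses are needed}\label{sec:sharp}
The patterns below are finite ordinary categories. Their elementary objects are those named $E$ or $F$.

\begin{ex}[Extendability does not replace soundness]
Let $\cP$ be the commutative square
\[\begin{tikzcd}[row sep=small]
F\ar[r,tail]\ar[d,rightsquigarrow]&Z\ar[d,rightsquigarrow]\\
Y\ar[r,tail]&E,
\end{tikzcd}\]
and let $\cO$ be the full subcategory omitting $Y$. The inclusion satisfies (i), (iv) and (v). Condition (iii) holds because $\cP^{\act}_{/Y}\simeq\cP^{\act}_{/E}$ and $\cP^{\act}_{/Z}\simeq*$.

The map $\delta_\omega$ is an equivalence whenever $\omega$ is an identity or has elementary target, so $\cO$ is sound. For $\omega\colon F\actto Y$ it is $\emptyset\to\epsilon_F$, so $\cP$ is not sound. By Theorem~\ref{thm:C}(3), pullback is not an equivalence on fibrous patterns.
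\end{ex}

\begin{ex}[Both patterns must be sound in Theorem~\ref{thm:A}]
If $\cP=(E\actto Y)$, then (F1) and (F2) force every fibrous $\cP$-pattern to be terminal. So $\emptyset\to\cP$ induces an equivalence on fibrous patterns, although it fails (C2).

Next let $\cO=(E\actto Y\intto F)$, where the composite is inert. The inclusion $\cO^{\el}\subseteq\cO$ is a Cauchy equivalence of patterns, so $\WSF(\cO)\simeq\Fun([1],\CatI)$. The fibrous condition at $Y$ forces $\cA_E\to\cA_F$ to be an equivalence. Conversely, such objects are pulled back along the strong Segal morphism $\cO\to*$, and so are fibrous. Thus $\cO\to*$ induces an equivalence on fibrous patterns, although it fails (C2).
\end{ex}

\begin{ex}[Theorem~\ref{thm:D} needs a covering pattern]
Let $\cP$ be obtained from the commutative square
\[\begin{tikzcd}[row sep=small]
X\ar[r,tail]\ar[d,rightsquigarrow]&Z\ar[d,rightsquigarrow]\\
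E\ar[r,tail]&F
\end{tikzcd}\]
by adjoining an object $Y$ and morphisms $i\colon X\to Y$, $r\colon Y\to X$ and $\beta\colon Y\to F$, such that $ri=\id$ and $\beta i$ is the diagonal. We declare $\beta$ and $Y\to Z$ to be inert, and $i$, $r$, $ir$ and $Y\to E$ to be active. Let $\cO$ be the full subcategory omitting $X$. Since $\beta i$ is not inert, the inclusion fails (C3) at $X\actto E$. We show that nevertheless $\WSF(\cP)\simeq\WSF(\cO)$.

Omitting $E$ gives a Cauchy equivalence of patterns $\cO'\subseteq\cP'$, so $\WSF(\cP')\simeq\WSF(\cO')$. An object $\cA\in\WSF(\cP')$ has unique objects $x$ and $z$ over $X$ and $Z$, and an object $y_b$ over $Y$ for each $b\in\cA_F$. Put $H(b)=\Map(z,b)$, and let $K\subseteq\cA$ be the part over $X$ and $Y$. By (F2$_{\id}$) we have
\[ \Map(x,x)\simeq\Map(y_b,x)\simeq*,\qquad\Map(x,y_b)\simeq H(b). \]
So $K\setminus\{x\}\subseteq K$ is a Cauchy equivalence unless $H$ is identically empty.

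The weak Segal conditions at $E$ are vacuous. There are no maps from $E$ to $X$, $Y$ or $Z$, and none from $Z$ or $F$ to $E$. Hence an extension of $\cA$ to a weak Segal fibration over $\cP$ is just an extension to an $\infty$-category over $\cP$ with cocartesian lifts of $E\intto F$. Its part over $\{Z,E,F\}$ is determined by $\cA$ and a functor $\gamma\colon\cC\to\cA_F$, where $\cC$ is the fiber over $E$. It remains to extend the given correspondence from $K$ to this part. The composites $X\to E\to F$ and $Y\to E\to F$ factor through the inert maps to $Z$. By Observation~\ref{obs:glue}, such an extension is therefore a functor $M\colon K^{\op}\times\cC\to\cS$ with a natural map $M(k,c)\to H(\gamma c)$. Equivalently, it is a left fibration over $K^{\op}\times\mathcal{H}$, where $\mathcal{H}\to\cC$ is classified by $H\gamma$.

Thus $\WSF(\cP)$ is a cartesian fibration over the $\infty$-category of pairs $(\cA,\gamma)$, with fibers $\Fun(K^{\op}\times\mathcal{H},\cS)$ and transport given by pullback. The same holds for $\WSF(\cO)$, with $K\setminus\{x\}$ in place of $K$, and restriction preserves cartesian morphisms. Either $\mathcal{H}$ is empty or $K\setminus\{x\}\subseteq K$ is a Cauchy equivalence. In both cases restriction is an equivalence on the fiber, so it is an equivalence.
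\end{ex}

\end{document}
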